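\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\lin}{\ell_{\mathrm{in}}}
\newcommand{\lout}{\ell_{\mathrm{out}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Short proofs for strongly quasiconvex subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}

\begin{abstract}
Tran proved that strong quasiconvexity is equivalent to completely super linear lower relative divergence. For non-trivial subgroups of infinite index in a one-ended right-angled Artin group, he showed that it is also equivalent to stability and to quadratic lower relative divergence. We give a short, self-contained proof of these equivalences.

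The starting point is an inequality for Morse subsets, obtained by minimizing a weighted length. It also gives finite height, finite width, and bounded packing, with no induction. In right-angled Artin groups the rest of the proof uses only medians and hyperplanes. It needs neither the theory of purely loxodromic subgroups nor any hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of a hyperbolic group can be seen through its quasiconvex subgroups. In a general finitely generated group quasiconvexity depends on the generating set, and there are two standard ways to remove this dependence. One is \emph{stability}, due to Durham--Taylor \cite{DT}, which forces the subgroup to be hyperbolic. The other, due independently to Tran \cite{Tran} and Genevois \cite{Gen}, does not.

\begin{defn}
A subset $A$ of a geodesic space is \emph{Morse}, with \emph{gauge} $\mu$, if for all $K\geq1$ and $L\geq 0$ the $(K,L)$--quasi-geodesics with endpoints on $A$ stay in the $\mu(K,L)$--neighborhood of $A$. A subgroup of a finitely generated group is \emph{strongly quasiconvex} if it is a Morse subset of a Cayley graph.
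\end{defn}

The main results of \cite{Tran} characterize these subgroups by lower relative divergence, first in general and then sharply in right-angled Artin groups. In this paper we give short proofs of both characterizations (Theorems~\ref{thm:div} and~\ref{thm:raag}) and of the accompanying finiteness properties (Theorem~\ref{thm:props}). The statements are Tran's, and our contribution is to the proofs. We quote only two lemmas from \cite{BH} and basic facts about the cube complex of a right-angled Artin group.

\subsection{Morse subsets and lower relative divergence}

Lower relative divergence, introduced in \cite{Tran15}, measures how long a path must be in order to make progress while keeping away from a subset. The definitions are in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{Tran}}]
\label{thm:div}
An unbounded subset $A$ of a geodesic space $X$ is Morse if and only if the lower relative divergence $div(X,A)$ is completely super linear. In particular, an infinite subgroup $H$ of a finitely generated group $G$ is strongly quasiconvex if and only if $div(G,H)$ is completely super linear.
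\end{thm}

The difficulty is that the Morse property concerns quasi-geodesics, while divergence concerns arbitrary paths. Tran, following Arzhantseva--Cashen--Gruber--Hume \cite{ACGH}, turns a path into a quasi-geodesic by repeated shortcutting. Another route to arbitrary paths goes through sublinear contraction \cite{ACGH} and recurrence \cite{DMS,ADT,CM}.

We instead make travel cheaper by a factor $K$ outside a neighborhood of $A$. An almost cheapest path is automatically a quasi-geodesic, so it never reaches the cheap region. The resulting inequality (Lemma~\ref{lem:key}) is a relative of recurrence, but it comes straight from the definition. For the converse implication we use Tran's argument.

\subsection{Finiteness properties of strongly quasiconvex subgroups}

The next theorem extends results of Gitik--Mitra--Rips--Sageev \cite{GMRS} and Hruska--Wise \cite{HW} on hyperbolic groups, and of Antol\'in--Mj--Sisto--Taylor \cite{AMST} on stable subgroups.

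\begin{thm}[{\cite[Theorem 1.2]{Tran}}]
\label{thm:props}
Let $\mathcal H$ be a finite collection of strongly quasiconvex subgroups of a finitely generated group $G$.
\begin{enumerate}
\item Each $H\in\mathcal H$ is finitely generated and undistorted. If it is infinite, it has finite index in its commensurator.
\item For $H_1,H_2\in\mathcal H$, the subgroup $H_1\cap H_2$ is strongly quasiconvex in each of $G$, $H_1$, $H_2$.
\item $\mathcal H$ has finite height, finite width, and bounded packing.
\end{enumerate}
\end{thm}

In \cite{HW,AMST,Tran}, bounded packing is proved by induction on height. Haettel--Hoda--Petyt \cite{HHP} deduce it from a coarse Helly property in hierarchically hyperbolic groups. Our inequality gives such a property for Morse subsets of any proper geodesic space (Lemma~\ref{lem:helly}), so the same deduction works in general.

\subsection{Strong quasiconvexity and stability in right-angled Artin groups}

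In a one-ended right-angled Artin group the divergence can be computed exactly.

\begin{thm}[{\cite[Theorem 1.16]{Tran}}]
\label{thm:raag}
Let $A_\Gamma$ be the right-angled Artin group on a finite connected simplicial graph $\Gamma$. For a non-trivial subgroup $H$ of infinite index, the following conditions are equivalent:
\begin{enumerate}
\item $H$ is strongly quasiconvex;
\item $H$ is stable;
\item $div(A_\Gamma,H)$ is quadratic;
\item $div(A_\Gamma,H)$ is completely super linear.
\end{enumerate}
\end{thm}

Tran also assumes that $\Gamma$ is not a join, which we do not need. His proof rests on theorems of Koberda--Mangahas--Taylor \cite{KMT}: star-free subgroups are free, and reduced words representing elements of a stable subgroup have bounded join subwords. Genevois \cite{Gen} gave an independent proof that (1) implies (2). Russell--Spriano--Tran \cite{RST} obtained that implication and the quadratic lower bound from hierarchical hyperbolicity, and Balasubramanya--Chesser--Kerr--Mangahas--Trin \cite{BCKMT} extended the implication to graph products. Recently Fukaya--He--Mart\'inez-Pedroza--Matsuka \cite{FHMM} gave a short proof of a general criterion for it. Their criterion assumes that a coset intersection complex is hyperbolic, and its proof quotes Tran's results on height, intersections, and hyperbolic Morse subgroups.

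Our proof does not pass through freeness or hyperbolicity of $H$, or through an action on a hyperbolic space. Finite height shows that star subgroups act freely on $A_\Gamma/H$. Hence a neighborhood of $H$ meets the hyperplanes in uniformly bounded sets. Stability and the two quadratic bounds each follow directly. Of Theorem~\ref{thm:props} only finite height is used, so Section~\ref{sec:packing} can be skipped for this purpose.

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and recalls the definitions behind the three theorems.

\begin{conv}
Let $A$ be a subset of a geodesic space $X$. We write $N_r(A)=\{x: d(x,A)<r\}$ and $\partial N_r(A)=\{x:d(x,A)=r\}$. A \emph{path} $\gamma$ is continuous, has finite length $\ell(\gamma)$, and is parametrized by arc length. A geodesic from $x$ to $y$ is denoted $[x,y]$. A \emph{$(K,L)$--quasi-geodesic} is a map $\alpha$ from an interval to $X$ with
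\[\abs{s-t}/K-L\leq d(\alpha(s),\alpha(t))\leq K\abs{s-t}+L\quad\text{for all } s,t.\]
Cayley graphs are taken with respect to finite generating sets, and $\abs g$ is word length.
\end{conv}

\begin{rem}
\label{rem:drop}
If $0<r\leq d(x,A)<R$, then $x$ is joined to $\partial N_r(A)$ by a path outside $N_r(A)$ of length less than $R-r$. Indeed, follow a geodesic of length less than $R$ from $x$ to $A$ until it first meets $\partial N_r(A)$.
\end{rem}

For $C\geq1$, call a path \emph{$C$--tame} if each subpath, with endpoints $x$ and $y$ say, has length at most $C(d(x,y)+1)$. Such a path is a $(C,1)$--quasi-geodesic.

\begin{lem}[{\cite[Lemma III.H.1.11]{BH}}]
\label{lem:tame}
Given $K$ and $L$, there is $C$ such that every $(K,L)$--quasi-geodesic segment in a geodesic space is within Hausdorff distance $C$ of a $C$--tame path with the same endpoints.
\end{lem}

\begin{lem}[{\cite[Lemma III.$\Gamma$.3.5]{BH}}]
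\label{lem:fg}
Let $H$ be a subgroup of a finitely generated group. If all geodesics of a Cayley graph with endpoints on $H$ lie in a fixed neighborhood of $H$, then $H$ is finitely generated and undistorted.
\end{lem}

\begin{defn}[\cite{Tran15,Tran}]
Let $A\subset X$ be unbounded, $n\geq 2$ an integer, $\rho\in(0,1]$, and $r>0$. Consider the pairs $x,y\in\partial N_r(A)$ with $d(x,y)\geq nr$ that can be joined by a path outside $N_r(A)$. Let $\sigma^n_\rho(r)$ be the infimal length of a path outside $N_{\rho r}(A)$ joining such a pair, where $\inf\varnothing=\infty$. The family $\{\sigma^n_\rho\}$ is the \emph{lower relative divergence} $div(X,A)$. For a subgroup $H\leq G$ we compute it in a Cayley graph and write $div(G,H)$.

The family is \emph{completely super linear} if there is $n\geq3$ such that $\sigma^n_\rho(r)/r\to\infty$ as $r\to\infty$, for every $\rho$. It is \emph{quadratic} if there are $\lambda\in(0,1]$ and an integer $N\geq1$ such that $\sigma^n_{\lambda\rho}\preceq r^2\preceq\sigma^{Nn}_\rho$ for all $n$ and $\rho$. Here $f\preceq g$ means that $f(r)\leq a\,g(br)+cr$ for some $a,b,c>0$ and all large $r$.
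\end{defn}

\begin{defn}[\cite{DT}]
A finitely generated undistorted subgroup $H$ is \emph{stable} if the Hausdorff distance between two $(K,L)$--quasi-geodesics with the same endpoints in $H$ is bounded in terms of $K$ and $L$.
\end{defn}

\begin{defn}
Let $\mathcal H$ be a finite collection of subgroups of $G$. An \emph{$\mathcal H$--coset} is a set $gH$ with $H\in\mathcal H$. Its stabilizer under left multiplication is $gHg^{-1}$. The collection has \emph{finite height} if there is a bound on the size of a set of $\mathcal H$--cosets whose stabilizers have infinite intersection. It has \emph{finite width} if there is such a bound when the stabilizers have pairwise infinite intersections. It has \emph{bounded packing} if, for each $D$, there is such a bound when the cosets are pairwise at distance less than $D$.
\end{defn}

\section{Morse subsets via weighted length}

In this section we prove the basic inequality and then Theorem~\ref{thm:div}. Given $A$ and $M$, let $\lin(\gamma)$ be the Lebesgue measure of the set of times at which the path $\gamma$ lies in $N_M(A)$, and let $\lout(\gamma)=\ell(\gamma)-\lin(\gamma)$.

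\begin{lem}
\label{lem:key}
Let $A$ be a Morse subset of a geodesic space with gauge $\mu$. Let $K\geq1$ and $M\geq\mu(K,1)$. Then every path $\gamma$ with endpoints $a,b\in A$ satisfies
\[d(a,b)\leq\lin(\gamma)+\frac1K\,\lout(\gamma).\]
\end{lem}

\begin{proof}
Call the right side the cost $c(\gamma)$. Cost is additive under concatenation, and $\ell/K\leq c\leq\ell$. Choose a path $\alpha$ from $a$ to $b$ whose cost is at most $c(\gamma)$ and is within $1$ of the infimum over all paths from $a$ to $b$. Replacing a subpath of $\alpha$ by a geodesic saves at most $1$, so for $s\leq t$
\[(t-s)/K\leq c(\alpha|_{[s,t]})\leq d(\alpha(s),\alpha(t))+1.\]
Thus $\alpha$ is a $(K,1)$--quasi-geodesic, and it lies in $N_M(A)$. Therefore $d(a,b)\leq\ell(\alpha)=c(\alpha)\leq c(\gamma)$.
\end{proof}

\begin{prop}
\label{prop:morse-div}
If $A$ is an unbounded Morse subset of a geodesic space, then $\sigma^n_\rho(r)/r\to\infty$ for all $n\geq3$ and $\rho\in(0,1]$.
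\end{prop}

\begin{proof}
Fix $K\geq1$, put $M=\mu(K,1)$, and let $r\geq M/\rho$. Let $\gamma$ be a path outside $N_{\rho r}(A)$ whose endpoints lie on $\partial N_r(A)$ and are at least $3r$ apart. Extend it to $A$ at both ends by geodesics of length at most $r+1$. Each of these spends time at most $M+1$ in $N_M(A)$, and $\gamma$ spends none. The new endpoints are at least $r-2$ apart, so Lemma~\ref{lem:key} gives
\[r-2\leq 2(M+1)+\frac{\ell(\gamma)+2r+2}{K}.\]
Hence $\liminf_{r\to\infty}\sigma^n_\rho(r)/r\geq K-2$, and $K$ was arbitrary.
\end{proof}

The converse is proved as in \cite[Proposition 3.1]{Tran}.

\begin{prop}
\label{prop:div-morse}
Let $A$ be an unbounded subset of a geodesic space. If $\sigma^n_1(r)/r\to\infty$ for some $n$, then $A$ is Morse.
\end{prop}

\begin{proof}
Let $m$ be the greatest distance from $A$ reached by a $C$--tame path with endpoints on $A$. By Lemma~\ref{lem:tame} it suffices to bound $r=m/(2Cn)$ in terms of $C$. We may assume $r\geq1$. Let $\beta$ be a maximal subpath outside $N_r(A)$ that reaches distance $m$, and let $x$ be its initial point. Both ends of $\beta$ lie on $\partial N_r(A)$, and $\ell(\beta)\geq2(m-r)\geq m$.

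If $\ell(\beta)\leq2Cm$, let $y$ be its terminal point, so that $d(x,y)\geq m/C-1$. Otherwise follow $\beta$ for time $2Cm$, reaching a point at distance at least $2m-1$ from $x$. From there go to a point $y\in\partial N_r(A)$ by a path of length at most $m$, using Remark~\ref{rem:drop}. In both cases $d(x,y)\geq m/C-1\geq nr$, and $x$ is joined to $y$ outside $N_r(A)$ by a path of length at most $3Cm$. Thus $\sigma^n_1(r)\leq 6C^2nr$, which bounds $r$.
\end{proof}

Propositions~\ref{prop:morse-div} and~\ref{prop:div-morse} together prove Theorem~\ref{thm:div}.

\section{Height, width, and packing}

In this section $\mathcal H$ is a finite collection of strongly quasiconvex subgroups of $G$. The $\mathcal H$--cosets have a common Morse gauge $\mu$ in the Cayley graph. As in \cite{GMRS,HW}, we count them by observing that a ball of given radius meets a bounded number of $\mathcal H$--cosets.

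\subsection{Finite height}

We first apply Lemma~\ref{lem:key} to a geodesic.

\begin{lem}
\label{lem:geod}
Let $A$ be Morse with gauge $\mu$, and let $M\geq\mu(2,1)$. If $x,y\in N_R(A)$, then $\lout([x,y])\leq8R$. In particular, a geodesic with endpoints in $N_M(A)$ lies in $N_{6M}(A)$.
\end{lem}

\begin{proof}
Extend $[x,y]$ to $A$ at both ends by geodesics of length less than $R$. Lemma~\ref{lem:key} with $K=2$ gives
\[d(x,y)-2R\leq 2R+d(x,y)-\tfrac12\lout([x,y]),\]
which is the first claim. When $R=M$, each excursion from $N_M(A)$ has length at most $8M$, so it stays within $5M$ of $A$.
\end{proof}

\begin{prop}
\label{prop:height}
Let $M=\mu(2,1)$. If an infinite subgroup $Z$ stabilizes each of the $\mathcal H$--cosets $A_1,\dots,A_k$, then $\bigcap_i N_M(A_i)\neq\varnothing$. Consequently $\mathcal H$ has finite height.
\end{prop}

\begin{proof}
Choose $R$ so that every $N_R(A_i)$ contains $1$, and hence contains $Z$. Choose $z\in Z$ with $\abs z>8Rk$. By Lemma~\ref{lem:geod}, the geodesic $[1,z]$ spends time at most $8R$ outside each $N_M(A_i)$. Some point of it therefore lies in all of them.
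\end{proof}

\subsection{Bounded packing and finite width}
\label{sec:packing}

The next lemma is a coarse Helly property. Projecting to the farthest set is an idea used by Chepoi--Dragan--Vax\`es \cite{CDV} in hyperbolic spaces.

\begin{lem}
\label{lem:helly}
Let $A_1,\dots,A_k$ be non-empty closed subsets of a proper geodesic space, all Morse with gauge $\mu$. If $M\geq\mu(9,1)$ and $d(A_i,A_j)<M$ for all $i,j$, then $\bigcap_iN_{12M}(A_i)\neq\varnothing$.
\end{lem}

\begin{proof}
Put $f(x)=\max_i d(x,A_i)$. Fix $x$, and number the sets so that $R=f(x)=d(x,A_1)$. Let $p$ be a point of $A_1$ nearest to $x$. We show that $f(p)\leq(f(x)+11M)/2$. Taking the infimum over $x$ then gives $\inf f\leq 11M$, as required.

Fix $j$ and let $q$ be a point of $A_j$ nearest to $x$. On a geodesic from $q$ to a point of $A_j\cap N_M(A_1)$, let $u$ be the first point with $d(u,A_1)\leq M$. Then $u\in N_M(A_j)$, since $A_j$ is Morse. Choose $a\in A_1$ with $d(u,a)\leq M$, and apply Lemma~\ref{lem:key} to $A_1$ and the path
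\[[p,x]\,[x,q]\,[q,u]\,[u,a].\]
The first two segments have length at most $R$ and have an endpoint at distance $R$ from $A_1$. So each spends time at most $M$ in $N_M(A_1)$. The third spends no time there, and the fourth has length at most $M$. Hence
\[d(p,u)\leq M+d(p,a)\leq 4M+\frac{2R+d(q,u)}9\leq4M+\frac{4R+d(p,u)}9.\]
This gives $d(p,u)\leq(R+9M)/2$, and so $d(p,A_j)\leq(R+11M)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:props}]
Finite height is Proposition~\ref{prop:height}. By Lemma~\ref{lem:helly}, finitely many $\mathcal H$--cosets at pairwise distance less than $D$ all meet one ball of radius $12\max\{D,\mu(9,1)\}$. This gives bounded packing. By Proposition~\ref{prop:height}, two cosets whose stabilizers have infinite intersection are at distance less than $2\mu(2,1)$, so the width is finite. This proves (3).

The remaining arguments are standard. The first assertion of (1) is Lemma~\ref{lem:fg}. If $g_1,\dots,g_k$ commensurate $H$, then a finite index subgroup of $H$ stabilizes every $g_iH$. So when $H$ is infinite, finite height bounds its index in the commensurator.

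For (2) we follow Short \cite{Short}. As $g$ ranges over the vertices of $N_R(H_1)\cap N_R(H_2)$, the right cosets $H_1g$ and $H_2g$ take finitely many values. So does their intersection $(H_1\cap H_2)g$, and hence $d(g,H_1\cap H_2)$ is bounded. Thus $H_1\cap H_2$ is Morse in $G$. It is also Morse in $H_i$, because the inclusion $H_i\to G$ is a quasi-isometric embedding.
\end{proof}

\section{Strongly quasiconvex subgroups of right-angled Artin groups}

This section proves Theorem~\ref{thm:raag}. Throughout, $\Gamma$ is a finite connected simplicial graph.

\subsection{Background on right-angled Artin groups}

The group $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. The \emph{star subgroup} $A_{\st(s)}$ is generated by a vertex $s$ and its neighbors, so it centralizes $s$. We call its left cosets \emph{star cosets}. The group $A_\Gamma$ is torsion-free, and its Cayley graph $X$ is the $1$--skeleton of a $\mathrm{CAT}(0)$ cube complex \cite{Charney}. We use the following standard facts; see \cite{Sageev}, \cite{Chepoi}, and \cite[Section 3]{BC}.

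\begin{enumerate}
\item[(F1)] Deleting the midpoints of the edges dual to a hyperplane cuts $X$ into two components, its \emph{sides}. A geodesic between two vertices crosses each hyperplane separating them once, and crosses no other.
\item[(F2)] Any three vertices have a \emph{median} $\med(x,y,z)$. This vertex lies on a geodesic between any two of them. It lies on the same side of each hyperplane as the majority of $x,y,z$.
\item[(F3)] The edges dual to a hyperplane have a common label $s$, and their endpoints lie in one left coset of $A_{\st(s)}$. If each side of one hyperplane meets each side of another, their labels are adjacent in $\Gamma$.
\end{enumerate}

By (F1) and (F3), every label on a geodesic occurs on every edge path with the same endpoints. In particular, star cosets are convex.

\subsection{Star subgroups and stability}

Until Section~\ref{sec:main}, let $H$ be a non-trivial strongly quasiconvex subgroup of infinite index in $A_\Gamma$, with gauge $\mu$. The idea of playing finite height against the connectedness of $\Gamma$ is Tran's \cite[Proposition 8.18]{Tran}. It becomes very short when expressed through finite orbits.

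\begin{lem}
\label{lem:free}
Every star subgroup acts freely on $A_\Gamma/H$.
\end{lem}

\begin{proof}
For $z\neq1$, let $P(z)\subset A_\Gamma/H$ be the union of the finite $\langle z\rangle$--orbits. Any finite subset of $P(z)$ is fixed pointwise by a positive power of $z$, which has infinite order. Since $H$ has finite height (Proposition~\ref{prop:height}), $P(z)$ is finite.

If $w\neq1$ commutes with $z$, then $w$ permutes this finite set, so $P(z)\subset P(w)$. By symmetry $P(z)=P(w)$. As $\Gamma$ is connected, $P(s)$ is the same set for all generators $s$, and so it is $A_\Gamma$--invariant. A finite invariant subset of an infinite transitive set is empty. Hence $P(z)=P(s)=\varnothing$ whenever $1\neq z\in A_{\st(s)}$.
\end{proof}

The following consequence takes the place of the bound on join subwords in \cite{KMT}; compare \cite[Section 2]{FHMM}.

\begin{lem}
\label{lem:star}
For each $R$ there is $D(R)$ such that any two vertices of $N_R(H)$ in a common star coset are at distance at most $D(R)$.
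\end{lem}

\begin{proof}
As $p$ ranges over the vertices of $N_R(H)$, the coset $p^{-1}H$ takes finitely many values. If $z=p^{-1}q$ lies in $A_{\st(s)}$, then by Lemma~\ref{lem:free} it is the only element of $A_{\st(s)}$ sending $q^{-1}H$ to $p^{-1}H$. So for $p,q\in N_R(H)$ there are finitely many possibilities for $z$.
\end{proof}

\begin{prop}
\label{prop:stable}
The subgroup $H$ is stable.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fg}, $H$ is finitely generated and undistorted. Let $\beta$ be a $C$--tame path with endpoints in $H$, and let $\alpha$ be a geodesic with the same endpoints and with vertices $g_0,\dots,g_k$. By Lemma~\ref{lem:tame} it suffices to bound their Hausdorff distance in terms of $C$. If $k=0$ then $\ell(\beta)\leq C$, so assume $k\geq1$. Both paths lie in $N_R(H)$, where $R=\mu(C,1)$. Put $E=D(R+1)+1$.

Let $[t_0,t_k]$ be the domain of $\beta$. For $0<i<k$, the hyperplane dual to $[g_{i-1},g_i]$ separates the endpoints of $\beta$. So some $\beta(t_i)$ is the midpoint of an edge dual to it. By (F3) and Lemma~\ref{lem:star}, $d(g_i,\beta(t_i))\leq E$. The subpaths between times $t_{i-1}$ and $t_i$ cover $\beta$, in whatever order the $t_i$ occur. By tameness each has length at most $C(2E+2)$. The Hausdorff distance is therefore at most $E+C(2E+2)$.
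\end{proof}

\subsection{Quadratic bounds on lower relative divergence}

Fix integers $M\geq\mu(2,1)$ and $D\geq\max\{M,D(6M)\}$. Geodesics with endpoints on $H$ lie in $N_M(H)$. Write $\{\sigma^n_\rho\}$ for $div(X,H)$. Each of the two bounds comes from one observation about medians, and we begin with the upper bound.

\begin{lem}
\label{lem:escape}
If $g\in N_M(H)$ is a vertex and $z$ lies in a star subgroup, then $d(gz,H)\geq\abs z-D$.
\end{lem}

\begin{proof}
Let $h\in H$ and $p=\med(g,gz,h)$. As $p$ lies on a geodesic from $g$ to $h$, it is in $N_{6M}(H)$ by Lemma~\ref{lem:geod}. As it lies on a geodesic from $g$ to $gz$, it shares a star coset with $g$. So $d(g,p)\leq D$, and $d(gz,h)\geq d(gz,p)\geq\abs z-D$.
\end{proof}

The path below is of the kind used in \cite{BC,Tran}.

\begin{prop}
\label{prop:upper}
For all $n\geq2$ and $\rho\in(0,1]$ we have $\sigma^n_\rho(r)=O(r^2)$.
\end{prop}

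\begin{proof}
Put $m=\lceil r\rceil+D$ and $k=(n+6)m$. Since $H$ is infinite, $N_M(H)$ contains a geodesic with vertices $g_0,\dots,g_k$. Write $g_i=g_{i-1}s_i^{\pm1}$, where $s_i$ is a generator.

The vertices $g_{i-1}s_i^m$ and $g_is_i^m$ span an edge. If $s$ and $t$ are adjacent in $\Gamma$, then $g_is^m$ is joined to $g_it^m$ by a path of length $2m$ with vertices $g_is^at^b$, where $a,b\geq0$ and $\max\{a,b\}=m$. Following a path in $\Gamma$, we can thus join $g_is_i^m$ to $g_is_{i+1}^m$ in at most $2m\diam\Gamma$ steps. These pieces form an edge path from $g_0s_1^m$ to $g_ks_k^m$. Each of its vertices is $g_iz$ with $z$ in a star subgroup and $\abs z\geq m$. By Lemma~\ref{lem:escape} the path avoids $N_r(H)$.

Its ends are at distance less than $m+M\leq2m$ from $H$. By Remark~\ref{rem:drop} we may extend it outside $N_r(H)$, by at most $2m$ at each end, to points $x,y\in\partial N_r(H)$. These are within $3m$ of $g_0$ and $g_k$ respectively, so $d(x,y)\geq k-6m\geq nr$. Therefore
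\[\sigma^n_\rho(r)\leq(n+6)m\,(1+2m\diam\Gamma)+4m.\qedhere\]
\end{proof}

For the lower bound we show that projection to $H$ is contracting. This is known for all Morse subsets of finite-dimensional $\mathrm{CAT}(0)$ cube complexes \cite{Gen} and of $\mathrm{CAT}(0)$ spaces \cite{Cashen}, but Lemma~\ref{lem:star} gives it directly. The passage from contraction to a quadratic bound is the usual one \cite{CS,RST}.

\begin{lem}
\label{lem:contract}
Let $x,y$ be vertices with $d(x,y)\leq d(x,H)-M$. If $a$ and $b$ are points of $H$ nearest to $x$ and $y$ respectively, then $d(a,b)\leq3D$.
\end{lem}

\begin{proof}
The medians $p=\med(a,b,x)$ and $q=\med(a,b,y)$ lie on geodesics from $a$ to $b$, hence in $N_M(H)$. Since $p$ also lies on a shortest path from $x$ to $H$ ending at $a$, we have $d(p,a)=d(p,H)<M$. Likewise $d(q,b)<M$.

It follows that $d(x,p)>d(x,y)$, so some hyperplane $W$ separates $x$ from $p$ but not from $y$. By (F2), $W$ separates $\{x,y\}$ from $\{a,b\}$. Again by (F2), any hyperplane separating $p$ from $q$ separates $a$ from $b$ and $x$ from $y$. By (F3) its label is adjacent to that of $W$. Thus $p$ and $q$ share a star coset, and $d(a,b)\leq d(p,q)+2M\leq3D$.
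\end{proof}

\begin{prop}
\label{prop:lower}
For $n\geq3$, $\rho\in(0,1]$, and $r\geq(2M+3)/\rho$ we have
\[\sigma^n_\rho(r)\geq\frac{\rho r}2\Bigl(\frac{r-2}{3D}-1\Bigr).\]
\end{prop}

\begin{proof}
Let $\gamma$ be a path outside $N_{\rho r}(H)$ whose endpoints lie on $\partial N_r(H)$ and are at least $3r$ apart. Cut it into $k\leq1+2\ell(\gamma)/(\rho r)$ pieces of length at most $\rho r/2$. Choose vertices $x_0,\dots,x_k$ within $1/2$ of the successive division points, and let $a_i$ be a point of $H$ nearest to $x_i$. Then
\[d(x_i,x_{i+1})\leq\rho r/2+1\leq\rho r-1/2-M\leq d(x_i,H)-M.\]
Lemma~\ref{lem:contract} gives $d(a_0,a_k)\leq3Dk$. On the other hand, $a_0$ and $a_k$ are within $r+1$ of the endpoints of $\gamma$, so $d(a_0,a_k)\geq r-2$. Hence $k\geq(r-2)/(3D)$, and the bound on $\ell(\gamma)$ follows.
\end{proof}

\subsection{Proof of the main theorem}
\label{sec:main}

It remains to collect the implications.

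\begin{proof}[Proof of Theorem~\ref{thm:raag}]
The subgroup $H$ is infinite because $A_\Gamma$ is torsion-free.

Proposition~\ref{prop:stable} gives $(1)\Rightarrow(2)$. If $H$ is stable, it is undistorted, so any two of its points are joined by a uniform quasi-geodesic contained in $H$. Every other quasi-geodesic between them stays at a controlled distance from this one. Thus $(2)\Rightarrow(1)$.

Propositions~\ref{prop:upper} and~\ref{prop:lower} give $(1)\Rightarrow(3)$, with $\lambda=1$ and $N=2$ in the definition of a quadratic family. If $r^2\preceq\sigma^{3N}_\rho$, then $\sigma^{3N}_\rho(r)/r\to\infty$, so $(3)\Rightarrow(4)$. Finally, $(4)\Rightarrow(1)$ is Proposition~\ref{prop:div-morse}.
\end{proof}

\end{document}
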